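\documentclass[aps,amsfonts,amssymb,amsmath,nofootinbib,onecolumn]{revtex4}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\reg}{\phi_{\rm reg}}

\begin{document}

\title{Do asymptotically highly damped quasi-normal modes detect horizons?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the conjecture that a static, spherically symmetric, asymptotically
flat spacetime has asymptotically highly damped quasi-normal modes ($\ell$ fixed,
$|\omega_I|\to\infty$) exactly when it has a horizon. We prove that both
implications fail for a scalar field. For a large class of spacetimes without
horizons we give the criterion that replaces the conjecture, in terms of the
singularities of the potential in the complex tortoise plane. Every star with a
Schwarzschild exterior has highly damped modes, and we count them. The
Reissner-Nordstr\"om naked singularity has them if and only if $Q^2\le 2M^2$, the
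Wyman singularity has them if and only if its exponent is at least $1/2$, and the
negative mass Schwarzschild singularity has none. We also construct a regular
horizonless spacetime of mass $M$ whose modes have the limiting real part
$\ln 3/(8\pi M)$ and the spacing $1/(4M)$ of the Schwarzschild black hole, and a
black hole with no highly damped modes.
\end{abstract}

\maketitle

\section{Introduction}

It is known that a scalar field on a static spacetime admits a self-adjoint time
evolution even in the presence of a naked singularity \cite{Wald,Ishibashi}. The
resonances of this evolution, $\omega=\omega_R+i\omega_I$, are the quasi-normal
modes (QNMs). For a Schwarzschild black hole and a fixed multipole $\ell$, they
form a tower whose real part tends to $\ln3/(8\pi M)$ and whose spacing tends to
$1/(4M)$ \cite{Motl}. Hod \cite{Hod} related the first number to the quantum of
horizon area, and Maggiore \cite{Maggiore} related the second one to it. Such
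towers were later found for wide classes of black holes \cite{Das,Kunstatter},
and they are now used to probe black hole singularities \cite{Hartnoll,Pani}.

One may then ask whether the towers need a horizon. Chirenti, Saa and Sk\'akala
argued that highly damped modes are absent for the Reissner-Nordstr\"om naked
singularity \cite{CSS0}, and then for stars and a large class of naked
singularities \cite{CSS}. They conjectured that these modes exist if and only if
there is a horizon. Later work on naked singularities has studied the ringdown
numerically \cite{Chowdhury,Stashko} and the Stokes geometry of particular models
\cite{Saxena}, but to our knowledge it has not determined the asymptotic spectrum
of the examples in \cite{CSS}. For stars there is numerical evidence of an
infinite family of $w$-modes \cite{AKK,Samuelsson}, and there are WKB formulae
for particular kinds of stellar surface \cite{Zhang}. These suggest that the
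conjecture needs revision.

The aim of this paper is to settle it. We estimate the QNM condition with an
error bound that is uniform in the direction of $\omega$. The estimate proves the
conclusion of \cite{CSS} when the potential is analytic in a sector wider than a
quadrant of the tortoise plane. It also shows how singularities in that quadrant
produce towers of modes (Result 1). We apply it to all stars with a vacuum
exterior (Result 2) and to the three naked singularities named in \cite{CSS}
(Result 3). We then give a regular horizonless spacetime that reproduces both
numbers used by Hod and Maggiore (Result 4), and a black hole without highly
damped modes (Result 5).

The matching of Bessel functions at complex singularities is due to Motl and
Neitzke \cite{Motl}. A quantization condition of the same form as our one-edge
condition is known for anti-de Sitter black holes \cite{Cardoso,Hartnoll}, where
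the conformal boundary plays the role of our centre. The counting law for stars
extends the one of Regge and Zworski for compactly supported potentials
\cite{Regge,Zworski}.

\section{Static spherically symmetric spacetimes without horizons}

Consider the asymptotically flat metric
\begin{equation}\label{metric}
ds^2=-f\,dt^2+f^{-1}dr^2+h^2d\Omega^2=f\,(-dt^2+dx^2)+h^2d\Omega^2 ,
\end{equation}
with $f>0$ and with the centre at the finite tortoise coordinate $x=0$. A
multipole $e^{-i\omega t}\phi(x)/h$ of a massless scalar field obeys
\begin{equation}\label{eq}
\phi_{xx}+(\omega^2-V)\phi=0,\qquad
V=\ell(\ell+1)\frac{f}{h^2}+\frac{h_{xx}}{h},\qquad x>0 .
\end{equation}

Let us describe the potentials to be considered. Take points
$z_0=0,z_1,\dots,z_N$, with $N\ge0$, put $d_j=z_j-z_{j-1}$ and
$\alpha_j=\arg d_j$, and suppose that
\[
0<\alpha_1<\dots<\alpha_N<\beta,\qquad \pi/2<\beta<\pi .
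\]
Let $\Gamma$ be the convex broken line through the $z_j$, continued by the ray
from $z_N$ in the direction $\alpha_{N+1}=\beta$. Let $\mathcal D$ be the closed
region between $\Gamma$ and the positive real axis. We assume:
\begin{itemize}
\item[(i)] $V$ continues analytically to $\mathcal D$ minus the vertices $z_j$,
and $V=O(|x|^{-2})$ at infinity in $\mathcal D$.
\item[(ii)] For some $0<\sigma<1$, near each vertex,
\[
V=V_j+O(|x-z_j|^{\sigma-2}),\qquad V_j=\frac{\nu_j^2-1/4}{(x-z_j)^2},
\]
where $\nu_0\ge0$ and the other $\nu_j$ may be complex.
\end{itemize}
One finds $\Gamma$ by anchoring a string at the centre, turning it up from the
real axis to the direction $\beta$, and pulling it tight around the
singularities it meets. Thus $\Gamma$ follows the boundary of their convex hull.
Nothing is assumed about $V$ beyond $\Gamma$.

For stars we also allow $\alpha_1=0$. In that case $V$ need only be locally
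bounded on $(0,z_1]$, the continuation in (i) is made from $x>z_1$, and
$\nu_1=1/2$.

At the centre we select the solution $\reg\sim x^{\nu_0+1/2}$. This is the
Friedrichs condition used in \cite{CSS}. It is given by $\reg=x^{\nu_0+1/2}v$,
where
\begin{equation}\label{volt0}
v(x)=1+\int_0^x dy\;y^{-1-2\nu_0}\int_0^y t^{1+2\nu_0}
\left(V-V_0-\omega^2\right)v\,dt ,
\end{equation}
and it is entire in $\omega^2$. The outgoing solution is $u=e^{i\omega x}\hat v$,
where
\begin{equation}\label{voltinf}
\hat v(x)=1+\int_x^{x+e^{i\beta}\infty}
\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,V(y)\,\hat v(y)\,dy .
\end{equation}
Write $\omega=ke^{-i\theta}$. Iteration of (\ref{voltinf}) converges and shows
that $u$ is analytic in the sector $\Sigma$: $\beta-\pi<\theta<\beta$. For
$\theta<0$ the path can be turned onto the real axis. Hence $u$ is the analytic
continuation of the usual Jost solution, in agreement with the radiation
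condition of \cite{Motl,CSS}.

With $W[\phi,\psi]=\phi\psi_x-\phi_x\psi$, the QNMs are the zeros of $W[\reg,u]$
with $0\le\theta\le\pi/2$. Together with their mirror images $-\bar\omega$, they
make up the damped spectrum on the principal sheet, both edges of the cut along
the negative imaginary axis included. As in \cite{CSS}, \emph{highly damped
modes} means a sequence of QNMs with $\ell$ fixed and $\omega_I\to-\infty$.

\subsection{The quasi-normal mode condition at high frequency}

We carry $u$ from infinity to the centre along $\Gamma$. Put
$\epsilon=k^{-\sigma}$. All estimates are for $k\to\infty$, uniformly for
$\theta$ in compact subintervals of $(\beta-\pi,\beta)$.

The vector $Y=\frac12\big(\phi+\phi_x/i\omega,\ \phi-\phi_x/i\omega\big)^T$
satisfies
\[
Y_x=\left[i\omega\begin{pmatrix}1&0\\0&-1\end{pmatrix}
+\frac{V}{2i\omega}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]Y .
\]
Take a straight segment whose endpoints differ by $d$. Let $T_U$ be the transfer
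matrix of this system along it for a potential $U$, and let
$I_U=k^{-1}\int|U||dx|$. The free transfer matrix has norm
$e^{|\Imag\omega d|}$, and this norm is multiplicative when the segment is
subdivided. Gronwall's inequality and Duhamel's formula therefore give
\begin{equation}\label{duh}
\|T_U\|\le e^{|\Imag\omega d|+I_U},\qquad
\|T_V-T_U\|\le I_{V-U}\,e^{|\Imag\omega d|+I_V+I_U}.
\end{equation}

The equation with potential $V_j$ is solved, for $\nu=\nu_j$ and
$\zeta=\omega(x-z_j)$, by
\[
w_\pm(\zeta)=\sqrt{\pi\zeta/2}\;e^{\pm i\chi}H^{(1,2)}_\nu(\zeta),\qquad
\chi=\frac{\pi\nu}{2}+\frac\pi4 .
\]
We use two standard properties of Hankel functions \cite[\S\S10.11, 10.17]{DLMF}.
First, $w_\pm=e^{\pm i\zeta}(1+O(1/\zeta))$ in closed subsectors of
$|\arg\zeta|<\pi$, and this expansion may be differentiated. Second,
\begin{equation}\label{conn}
w_-(e^{-i\pi}\zeta)=w_+(\zeta),\qquad
w_+(e^{-i\pi}\zeta)=w_-(\zeta)+s\,w_+(\zeta),\qquad s=-2i\cos\pi\nu .
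\end{equation}

Define the amplitudes $(A_j,B_j)$ of a solution $\phi$ of (\ref{eq}) by requiring
that $\phi$ and $A_jw_++B_jw_-$ have the same value and derivative at
$p_j=z_j+e^{i\alpha_{j+1}}/k$. Here $\arg\zeta=\alpha_{j+1}-\theta\in(-\pi,\pi)$.

To pass from $p_j$ to $p_{j-1}$, first go clockwise along $|x-z_j|=1/k$ until
$\arg(x-z_j)=\alpha_j-\pi$. In the variable $\zeta$ this arc has bounded length,
and on it the equations for $V$ and $V_j$ differ by $O(\epsilon)$. So the
amplitudes are multiplied by a matrix $1+O(\epsilon)$. (At a stellar surface,
where $V$ is bounded and $w_\pm=e^{\pm i\zeta}$, go through the corner along
$\Gamma$ instead.)

On the edge $[z_{j-1},z_j]$ put $\zeta'=e^{i\pi}\zeta$, so that
$\arg\zeta'=\alpha_j-\theta$. By (\ref{conn}),
\[
A_jw_+(\zeta)+B_jw_-(\zeta)=A_jw_-(\zeta')+(s_jA_j+B_j)\,w_+(\zeta') ,
\]
which is asymptotic to
$A_je^{i\omega(x-z_j)}+(s_jA_j+B_j)e^{-i\omega(x-z_j)}$.

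Now apply (\ref{duh}) to the two halves of the edge, cut off at distance $1/k$
from the vertices. Take $U=V_j$ on one half and $U=V_{j-1}$ on the other. By
(ii), on each half $I_V$ and $I_U$ are $O(1)$, and $I_{V-U}=O(\epsilon)$. At the
midpoint the Hankel expansions hold with relative error $O(1/k)$. Matching there,
we obtain
\begin{equation}\label{edge}
\begin{pmatrix}A_{j-1}\\B_{j-1}\end{pmatrix}=
\left[\begin{pmatrix}e^{-i\omega d_j}&0\\
s_je^{i\omega d_j}&e^{i\omega d_j}\end{pmatrix}
+O\big(\epsilon\,e^{|\Imag\omega d_j|}\big)\right]
\begin{pmatrix}A_j\\B_j\end{pmatrix}.
\end{equation}

On the final ray, $u$ and $e^{i\omega z_N}w_+$ have the same decaying
asymptotics, and $I_{V-V_N}=O(\epsilon)$. Applying (\ref{duh}) between $p_N$ and
a point that tends to infinity gives, for $u$,
\begin{equation}\label{start}
(A_N,B_N)=e^{i\omega z_N}\big[(1,0)+O(\epsilon)\big].
\end{equation}

We multiply the $N$ matrices (\ref{edge}). The main terms give $A_0=1$ and
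$B_0=\sum_{j\ge1}s_je^{2i\omega z_j}$. The error is at most of order
\[
\epsilon\,\exp\sum_{j=1}^N\big(|\Imag\omega d_j|-\Imag\omega d_j\big)
=\epsilon\,e^{\Phi(\omega)},\qquad
\Phi(\omega)=\max_{0\le j\le N}\Real(2i\omega z_j).
\]
The equality uses convexity: $\Imag\omega d_j<0$ exactly when $\alpha_j<\theta$,
and these are the first few indices.

It remains to treat $\reg$. For $|x|\le1/k$, iteration of (\ref{volt0}) shows
that omitting $V-V_0$ changes $v$ and $xv_x$ by $O(\epsilon)$. Hence the
normalized solution
\[
\varphi=\frac{\sqrt\pi\,(\omega/2)^{\nu_0+1/2}}{\Gamma(\nu_0+1)}\,\reg
\]
agrees at $p_0$ with $\sqrt{\pi\zeta/2}\,J_{\nu_0}(\zeta)$ up to $O(\epsilon)$.
Its amplitudes are $\frac12(e^{-i\chi_0},e^{i\chi_0})+O(\epsilon)$. Since
$W[w_+,w_-]=-2i\omega$, the analytic function
$F=W[\varphi,u]/(i\omega e^{i\chi_0})$, whose zeros give the QNMs, satisfies
\begin{equation}\label{main}
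F(\omega)=\sum_{j=0}^Nc_je^{2i\omega z_j}+O\big(k^{-\sigma}e^{\Phi(\omega)}\big),
\qquad c_0=1,\quad c_j=2e^{-i\pi\nu_0}\cos\pi\nu_j\quad(j\ge1).
\end{equation}

Suppose that all $c_j\ne0$, and fix a large $K$. Outside the half-strips
$|\Imag\omega d_j|\le K$, one term in (\ref{main}) exceeds twice the sum of the
moduli of the others, so $F$ has no large zeros there. Inside the $j$th
half-strip, all terms except the $(j-1)$th and the $j$th are exponentially small
in comparison with these two. The zeros then solve
$c_{j-1}+c_je^{2i\omega d_j}=O(\epsilon)$, and Rouch\'e's theorem gives the
following.

\medskip\noindent{\bf Result 1.} {\it Assume (i), (ii), $\alpha_1>0$ and
$c_j\neq0$ for all $j$. In any closed subsector of $\Sigma$ that has the rays
$\theta=\alpha_j$ in its interior, the large zeros of $F$ are simple and form
exactly $N$ towers,
\begin{equation}\label{towers}
\omega_{j,n}=\frac1{d_j}\left[\pi n+\frac i2\log\Big(-\frac{c_j}{c_{j-1}}\Big)\right]
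+O(n^{-\sigma}),\qquad n\to+\infty .
\end{equation}
Highly damped modes exist if $\alpha_1<\pi/2$, or if $\alpha_1=\pi/2$ and
$|c_1|>1$. The QNM spectrum is bounded if $N=0$, if $\alpha_1>\pi/2$, or if
$\alpha_1=\pi/2$ and $|c_1|<1$.}\medskip

The last two sentences follow because $\arg\omega_{j,n}\to-\alpha_j$, and because
$\Real\omega_{1,n}\to\ln|c_1|/(2|d_1|)$ when $\alpha_1=\pi/2$. For a single edge
ending at $z_1=z$, (\ref{towers}) reads
\begin{equation}\label{one}
\omega_n=\frac1z\left[\pi\Big(n+\frac{1+\nu_0}{2}\Big)
+\frac i2\log(2\cos\pi\nu_1)\right]+O(n^{-\sigma}).
\end{equation}

Note that the argument of \cite{CSS}, which neglects $V$ away from the centre,
amounts to keeping only the term $c_0=1$ in (\ref{main}). The other terms are
exponentially small at real frequencies, but the $j$th one overtakes its
predecessor at $\theta=\alpha_j$.

\subsection{Stellar spacetimes}

Let the metric be Schwarzschild, with mass $M>0$, outside a smallest areal radius
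$R>2M$, and let the surface be at $x=L$. We assume that $h_x$ is continuous, that
$V$ is locally bounded on $(0,\infty)$, and that (ii) holds at the centre with
$\nu_0=\ell+1/2$. These are the regularity conditions of the stars in \cite{CSS}.
No equation of state and no further smoothness is required.

Put $r_*(r)=r+2M\ln(r/2M-1)$. Let $V_e(x)$ be the Schwarzschild potential at the
radius $r$ given by $x=L+r_*(r)-r_*(R)$. It is bounded on the whole real line and
equals $V$ for $x>L$. We shall need that
\begin{equation}\label{surface}
V-V_e\ \hbox{does not vanish almost everywhere on any interval }(L-\eta,L).
\end{equation}
This holds for all $\ell$ with at most one exception. Indeed, if it failed for
two values, then $f/h^2$ and $h_{xx}/h$ would have their Schwarzschild form near
the surface. So would $h$ and $f$, contrary to the choice of $R$.

For an exceptional $\ell$ we decrease $L$, and $R$ with it, until (\ref{surface})
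holds. The new $L$ is still positive. For $\ell\ge1$ this is because $V$ is
unbounded at the centre. For $\ell=0$, the identity $V\equiv V_e$ would force
$h>2M$ everywhere.

We shall repeatedly use the argument principle in the following form: an analytic
function that traces the boundary of a polygonal domain once is a conformal map
onto it. Following the real $r$ axis, one sees that $r_*$ maps the upper
half-plane onto the upper half-plane slit along $2\pi iM+(-\infty,0]$. The tip of
the slit is the image of $r=0$. So $V_e$ is analytic in the slit half-plane with
tip
\[
z=L+d,\qquad d=-r_*(R)+2\pi iM,\qquad \alpha=\arg d .
\]
Near the tip, $x-z\simeq-r^2/4M$ and
$V_e=-\frac14(x-z)^{-2}+O(|x-z|^{-3/2})$. Thus (\ref{main}) holds with $N=2$,
$z_1=L$, $z_2=z$, $\nu_2=0$ and any $\beta\in(\max(\alpha,\pi/2),\pi)$. Here
$c_1=0$ and $|c_2|=2$.

Two things follow at once. First, $F\to1$ when $\omega_R\to+\infty$ with
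$\omega_I$ bounded, so every unbounded sequence of QNMs is highly damped. Second,
the subharmonic functions
\[
v_t(\omega)=t^{-1}\ln|F(t\omega)|
\]
satisfy $\limsup_{t\to\infty}v_t\le\Phi$ locally uniformly in $\Sigma$, and they
converge to $\Phi$ for $\theta<0$ and for $\theta>\alpha$. For $0<\theta<\alpha$
we have $\Phi=2L|\omega_I|$, but there the error term dominates (\ref{main}). We
need a lower bound on the reflection from a surface about which we know only
(\ref{surface}).

Let $\tilde\phi$ solve (\ref{eq}) with the potential $V_e$ and the data
$\tilde\phi(0)=0$, $\tilde\phi_x(0)=1$. Define the even entire function
\[
E(\omega)=W[\reg,\tilde\phi]\big|_{x=L}.
\]
By (\ref{duh}) and the Bessel approximation at the centre, for large $k$ and
$|\theta|\le\pi/2$,
\begin{equation}\label{sizes}
|\reg|+k^{-1}|\partial_x\reg|\le Ck^{-\ell-1}e^{L|\omega_I|},\qquad
|\tilde\phi|+k^{-1}|\tilde\phi_x|\le Ck^{-1}e^{L|\omega_I|}
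\qquad\hbox{at }x=L .
\end{equation}
In closed sectors that avoid the real axis, $|\reg(L)|$ and $|\tilde\phi(L)|$ are
also bounded below by constant multiples of these right-hand sides. Hence $E$ is
bounded on the real axis and has exponential type $\tau\le2L$. By the
Phragm\'en-Lindel\"of principle, $|E|\le Ce^{\tau|\omega_I|}$.

We now use the local Borg-Marchenko theorem \cite{Simon,Bennewitz}. Take two real
potentials, locally integrable on $(0,L]$, and for each the solution satisfying a
self-adjoint condition at $0$. The theorem states that if their logarithmic
derivatives at $L$ differ by $O(e^{-2\eta|\omega_I|})$ along a ray on which
$\omega^2$ is not real, where $0<\eta<L$, then the potentials agree almost
everywhere on $(L-\eta,L)$.

In our case the difference is $E/(\reg(L)\tilde\phi(L))$. If $\tau<2L$, it obeys
this bound for any $\eta<L-\tau/2$, which contradicts (\ref{surface}). So
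$\tau=2L$.

An even entire function of type $\tau$, bounded on the real axis and not
identically zero, satisfies $\ln|E|=\tau|\omega_I|+o(|\omega|)$ outside a family
of discs whose radii within $|\omega|<\Lambda$ add up to $o(\Lambda)$
\cite[Lecture 16]{Levin}. Therefore
\begin{equation}\label{cart}
t^{-1}\ln|E(t\omega)|\to2L|\omega_I|\qquad\hbox{locally in measure.}
\end{equation}

To transfer this to $F$, let $u_e$ be the outgoing solution for $V_e$, which
equals $u$ for $x\ge L$. Fix $0<\theta_0<\theta_1<\min(\arg z,\pi/2)$. For
$0<\theta<\theta_0$ we may use the direction $\theta_1$ in (\ref{voltinf}), since
the rays from $0$ and from $L$ in this direction miss the slit. This gives
$u_e(x)=e^{i\omega x}(1+O(1/k))$ at $x=0$ and at $x=L$. Since
$W[\tilde\phi,u_e]=-u_e(0)$, we have the identity
\[
W[\reg,u]=E\,\frac{u_e(L)}{\tilde\phi(L)}-u_e(0)\,\frac{\reg(L)}{\tilde\phi(L)} .
\]
In closed subsectors of $0<\theta<\theta_0$, the factor multiplying $E$ has
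modulus comparable to $k$, and the last term is bounded. By (\ref{cart}),
$v_t\to\Phi$ locally in measure for $0<\theta<\theta_0$.

A sequence of subharmonic functions that is locally uniformly bounded above, and
does not tend to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a
subharmonic function \cite[Theorem 4.1.9]{Hormander}. Let $v$ be any such limit
of the $v_t$. In $0<\theta<\alpha$ the function $\Phi$ is harmonic. So $v-\Phi$
is subharmonic and non-positive there, and it vanishes on an open subset. By the
maximum principle it vanishes throughout. Thus $v_t\to\Phi$ in
$L^1_{\rm loc}(\Sigma)$, and summing over the zeros of $F$,
\[
\frac1t\sum_n\delta_{\omega_n/t}=\frac{\Delta v_t}{2\pi}\longrightarrow
\frac{\Delta\Phi}{2\pi}\qquad\hbox{weakly.}
\]
The limit is carried by the rays $\theta=0$ and $\theta=\alpha$. Across them the
gradient of $\Phi$ jumps by $2L$ and by $2|d|$, so the linear densities are
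$L/\pi$ and $|d|/\pi$. There are no large zeros with $\theta\le0$, by
(\ref{main}). Adding up dyadic annuli gives the count.

\medskip\noindent{\bf Result 2.} {\it Every such star has highly damped modes for
every $\ell$. For $0<\Theta\le\pi/2$, $\Theta\ne\alpha$, the number of QNMs with
$1\le|\omega|\le\Lambda$ and $-\Theta\le\arg\omega\le0$, counted with
multiplicity, is
\begin{equation}\label{count}
\mathcal N(\Lambda,\Theta)=o(\Lambda)+\frac\Lambda\pi\times
\begin{cases}
L,&\Theta<\alpha,\\[2pt]
L+\sqrt{r_*(R)^2+4\pi^2M^2},&\Theta>\alpha .
\end{cases}
\end{equation}}\medskip

The second family lies on the principal sheet when $r_*(R)<0$, that is, for
$R<R_*\approx2.557M$. Its direction and density depend on the interior only
through $R$. The radius $R_*$ is the bounce radius that appears in the
convergence of Schwarzschild QNM sums \cite{Arnaudo}.

Let us add that the same proof covers the axial $w$-modes of a perfect fluid
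star, for which $V=(\ell-1)(\ell+2)f/h^2+h\,(1/h)_{xx}$ and $\ell\ge2$. The only
change is that $\nu_2=1$, and again $|c_2|=2$. So their damping is not bounded,
contrary to a suggestion in \cite{CSS}.

It was conjectured in \cite{AKK} that the strongly damped ``interface'' modes are
finite in number. Many more were later found at $R=2.26M$, and it was asked
whether they form an infinite family \cite{Samuelsson}. At that radius
(\ref{count}) proves that there is a second infinite family, with
$\alpha\approx74^\circ$. It is natural to identify it with those modes, although
we have not compared it with the numerical data.

\subsection{Naked singularities}

We treat the three examples of \cite{CSS}. In each one $x\sim r$ at infinity, so
the decay in (i) holds. Near a vertex we write $\xi=x-z_j$. For $\Imag z>0$, let
$P_z$ be the domain lying above the broken line formed by $z+(-\infty,0]$,
$[z,0]$ and $[0,\infty)$. Its closure contains the region $\mathcal D$ for $N=1$,
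$z_1=z$ and any $\beta\in(\max(\arg z,\pi/2),\pi)$.

\emph{Negative mass Schwarzschild.} Here $f=1+2m/r$ with $m>0$, $h=r$, and
$x=r-2m\ln(1+r/2m)$. The intervals $r>0$ and $-2m<r<0$ are mapped onto the two
sides of the positive real axis. The interval $r<-2m$ is mapped onto the line
$\Imag x=-2\pi m$. So the upper half $r$-plane is mapped conformally onto
$\{\Imag x>-2\pi m\}\setminus[0,\infty)$. The potential is rational in $r$, with
its only pole at $r=0$, where $r\propto x^{1/2}$. Hence (i) and (ii) hold with
$N=0$, $\nu_0=0$ and $\sigma=1/2$.

\emph{Wyman.} This solution \cite{Wyman}, also named after Fisher and after
Janis, Newman and Winicour, has
\[
f=(1-r_0/r)^\gamma,\qquad h=r\,(1-r_0/r)^{(1-\gamma)/2},\qquad
r_0=2M/\gamma>0,\qquad 0<\gamma<1 .
\]
The singularity is at $r=r_0$. The integral
$x=\int_{r_0}^r\rho^\gamma(\rho-r_0)^{-\gamma}d\rho$ is a Schwarz-Christoffel map
of the upper half-plane onto $P_z$, where
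\begin{equation}\label{zW}
z=x(0)=e^{i\pi(1-\gamma)}\,r_0\int_0^1t^\gamma(1-t)^{-\gamma}dt
=\frac{2\pi M}{\sin\pi\gamma}\,e^{i\pi(1-\gamma)} .
\end{equation}
The potential is singular only at $r=r_0$ and $r=0$. Local coordinates at these
points are $\xi^{1/(1-\gamma)}$ and $\xi^{1/(1+\gamma)}$, respectively. At each
point, $h/\xi^{1/2}$ is analytic and non-zero in the local coordinate, and
$\xi^2f/h^2$ vanishes to first order in it. Hence $N=1$, $\nu_0=\nu_1=0$ and
$\sigma=1/(1+\gamma)$.

\emph{Reissner-Nordstr\"om.} Let $Q>M>0$ and $h=r$. Write
$f=(r-r_+)(r-\bar r_+)/r^2$, where $r_+=Qe^{i\alpha/2}$ and $\cos(\alpha/2)=M/Q$.
A positive circuit around $r_+$ increases $x=\int_0^r dr/f$ by
\begin{equation}\label{zRN}
z=\frac{\pi r_+^2}{\Imag r_+}=\frac{\pi(2M^2-Q^2)}{\sqrt{Q^2-M^2}}+2\pi iM,
\qquad\arg z=\alpha\in(0,\pi).
\end{equation}
We claim that this second image of the singularity $r=0$ is the vertex of
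$\Gamma$.

The function $G=\Imag(e^{-i\alpha}x)$ is single-valued and harmonic in the upper
half $r$-plane punctured at $r_+$. It has no critical points there, and it tends
to $+\infty$ at $r_+$. It is negative for $r>0$ and positive for $r<0$. Since
$x\simeq r^3/3Q^2$ near the origin, three branches of the curve $G=0$ leave
$r=0$, in the directions $3\arg r=\alpha,\ \alpha+\pi,\ \alpha+2\pi$. Since
$x=r+2M\ln r+O(1)$ and $dx/dr\to1$ for large $r$, exactly one branch reaches
infinity. The other two must join into a loop.

By the maximum principle the loop encloses $r_+$, and $G>0$ inside it. The
unbounded branch lies outside the loop. So the loop is formed by two adjacent
branches with $G>0$ between them, and these are the first two. Along the loop,
$e^{-i\alpha}x$ is real and monotonic, so $x$ runs once over $[0,z]$. The part of
the half-plane outside the loop is simply connected, and $x$ carries its boundary
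once along the boundary of $P_z$. It is therefore mapped conformally onto $P_z$,
which proves the claim.

The potential is again rational in $r$, with its only pole at $r=0$. Substituting
$\xi=(r^3/3Q^2)\big(1+3Mr/2Q^2+O(r^2)\big)$ into $V=\ell(\ell+1)f/r^2+ff'/r$
gives $V=-2/(9\xi^2)+O(|\xi|^{-4/3})$ at both vertices. Hence $N=1$,
$\nu_0=\nu_1=1/6$ and $\sigma=2/3$.

We can now apply Result 1. In the last two examples $|c_1|$ equals $2$ and
$\sqrt3$, so the threshold cases $\arg z=\pi/2$ do have highly damped modes.

\medskip\noindent{\bf Result 3.} {\it For every $\ell$, the negative mass
Schwarzschild singularity has a bounded QNM spectrum. The Wyman singularity has
highly damped modes if and only if $\gamma\ge1/2$. The Reissner-Nordstr\"om naked
singularity has them if and only if $Q^2\le2M^2$. In these ranges the large QNMs
are exactly
\begin{align}
\omega_n&=\frac1z\left[\pi\Big(n+\frac12\Big)+\frac i2\ln2\right]
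+O\big(n^{-1/(1+\gamma)}\big)&&\hbox{(Wyman)},\\
\omega_n&=\frac1z\left[\pi\Big(n+\frac7{12}\Big)+\frac i4\ln3\right]
+O\big(n^{-2/3}\big)&&\hbox{(Reissner-Nordstr\"om)},\label{RN}
\end{align}
with $z$ given by (\ref{zW}) and (\ref{zRN}). Outside these ranges the spectrum
is bounded.}\medskip

At both thresholds $z=2\pi iM$, and the tower is vertical, as for a black hole.
In particular, the naked singularity with $Q=\sqrt2M$ has
\[
\omega_n=\frac{\ln3}{8\pi M}-\frac{i}{2M}\Big(n+\frac7{12}\Big)+O(n^{-2/3}),
\]
whose real part is Hod's value.

The time evolution on the Reissner-Nordstr\"om singularity is not unique
\cite{Ishibashi}, but the threshold does not depend on the choice. Since
$\sigma>1/3$, equation (\ref{volt0}) also converges with $\nu_0=-1/6$. Any other
self-adjoint condition at fixed $\ell$ selects this second solution plus a
constant multiple of $\reg$. The latter is smaller by $O(k^{-1/3})$ at
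$|x|=1/k$. So (\ref{RN}) holds with $5/12$ in place of $7/12$ and with error
$O(n^{-1/3})$.

\subsection{A regular spacetime with the black hole asymptotics}

A vertical tower requires neither a curvature singularity nor a surface. Choose
$M>0$, $a>0$ and a real $\nu^2<1/4$, and put
\[
\rho=\sqrt{x^2+a^2},\qquad q=\frac{a^2(1-4\nu^2)}{\rho^4}+\frac{2M}{\rho^3}.
\]
Let $h$ be the odd solution of $h_{xx}=qh$ with $h_x\to1$ at infinity. It exists,
and $h_x>0$, because $q>0$ and $\int_0^\infty xq\,dx<\infty$. Integrating the
equation from infinity gives, for some constant $h_0$,
\[
h_x=1-\frac{2M}{x}+O\Big(\frac{\ln x}{x^2}\Big),\qquad
h=x-2M\ln\frac xa+h_0+O\Big(\frac{\ln x}{x}\Big).
\]
Complete the metric (\ref{metric}) by
\[
f=\frac{h^2}{x^2}\,e^{x^2g},\qquad
g=\frac{4M\ln(1+\rho/a)-2M-2h_0}{(\rho+a)^3}.
\]
Both $h/x$ and $g$ are even and real analytic in $x$. In Cartesian coordinates
with $|\vec x|=x$,
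\[
ds^2=\frac{h^2}{x^2}\left[-e^{x^2g}dt^2+d\vec x^{\,2}
+\frac{e^{x^2g}-1}{x^2}\,(\vec x\cdot d\vec x)^2\right].
\]
This is a real analytic metric on $\mathbb R^4$ with $f>0$ everywhere. Both $f$
and $g^{hh}=h_x^2/f$ equal $1-2M/h+O(h^{-2}\ln^2h)$, so the metric is
asymptotically Schwarzschild with mass $M$.

The potential is $V=\ell(\ell+1)e^{x^2g}/x^2+q$. Take $N=1$ and $z_1=ia$. In
$\mathcal D$ we have $-\pi/4\le\arg\rho\le\beta$. So $g$ is analytic there away
from $ia$, it is bounded near $ia$, and $x^2g\to0$ at infinity. Near $ia$,
$q=(\nu^2-1/4)(x-ia)^{-2}+O(|x-ia|^{-3/2})$. Thus $\nu_0=\ell+1/2$, $\nu_1=\nu$
and $\sigma=1/2$, and (\ref{one}) gives
\[
\omega_n=\frac{\ln(2\cos\pi\nu)}{2a}
-\frac{i\pi}{a}\Big(n+\frac\ell2+\frac34\Big)+O(n^{-1/2}).
\]
As $\nu^2$ runs over $(-\infty,1/4)$, the quantity $2\cos\pi\nu$ takes every
positive value.

\medskip\noindent{\bf Result 4.} {\it For any mass $M>0$, any positive limiting
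real part and any positive spacing, there is a real analytic static metric on
$\mathbb R^4$, without horizon, whose large QNMs form a single tower with these
data for every $\ell$. For $a=4\pi M$ and $2\cos\pi\nu=3$,
\begin{equation}
\omega_n=\frac{\ln3}{8\pi M}-\frac{i}{4M}\Big(n+\frac\ell2+\frac34\Big)+O(n^{-1/2}).
\end{equation}}\medskip

To this order, the tower differs from that of a Schwarzschild black hole of the
same mass only in the constant added to $n$. That constant plays no part in the
arguments of \cite{Hod,Maggiore}.

\section{A black hole without highly damped modes}

For the remaining implication, take
\begin{equation}\label{bh}
f=1-\frac{2M}{r},\qquad h=r^\delta(r+2M)^{1-\delta},\qquad 0<\delta<\frac12 .
\end{equation}
This black hole is asymptotically Schwarzschild with mass $M$, and it has a
single non-degenerate horizon. Now $x=r_*(r)$, and we put $z=2\pi iM$.

The potential is analytic in $r$ off $(-\infty,0]$. By the mapping property of
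$r_*$ used for stars, it is analytic to the right of the segment $[0,z]$ and of
the ray from $z$ in the direction $\beta$. For $\Real x\le0$ we have
$r=2M[1+W_0(e^{x/2M-1})]$, where $W_0$ is the principal Lambert function. So in
this half-plane $V$ has period $2z$, and it is analytic except at the odd
multiples of $z$. At these points $h\propto\xi^{\delta/2}$, and (ii) holds, on
any finite number of turns, with $\nu=(1-\delta)/2$ and $\sigma=1/2$.

At a QNM the outgoing solution $u$ equals $e^{-i\omega x}$ times a function of
$r$ that is analytic at the horizon. Therefore
\begin{equation}\label{mono}
u(x+2z)=e^{4\pi M\omega}u(x),\qquad \Real x\le0 .
\end{equation}
We test this at $p=-z+i/k$, for $0\le\theta\le\pi/2$. At both $p$ and $p+2z$ we
expand $u$ in the functions $w_\pm(\zeta')$, where $\zeta'$ is $\omega$ times the
displacement from the nearest singular point and $\arg\zeta'=\pi/2-\theta$.

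The amplitudes of $u$ at $z$ are given by (\ref{start}). Apply (\ref{edge}) to
the edge $[-z,z]$, for which $\Imag(2\omega z)=4\pi M\omega_R\ge0$. The
coefficient of $w_+$ at $p$ is then
\[
e^{i\omega z}e^{4\pi M\omega}\big(1+O(\epsilon)\big).
\]
The point $p+2z$, approached from the left half-plane, is reached by following
$|x-z|=1/k$ clockwise to $\arg(x-z)=-3\pi/2$. There $\zeta=e^{-2\pi i}\zeta'$.
Using (\ref{conn}) twice gives
$w_+(\zeta)=(1+s^2)w_+(\zeta')+s\,w_-(\zeta')$. So the coefficient of $w_+$ at
$p+2z$ is
\[
e^{i\omega z}\big(1+s^2+O(\epsilon)\big).
\]
Since $1+s^2=2\cos\pi\delta-1$, condition (\ref{mono}) requires
\begin{equation}\label{bhcond}
e^{8\pi M\omega}\big(1+O(\epsilon)\big)=2\cos\pi\delta-1+O(\epsilon).
\end{equation}

At leading order this is the condition of \cite{Das,Kunstatter}. What we have
added is that it is a necessary condition, with a uniform error, in the whole
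closed quadrant. There $|e^{8\pi M\omega}|\ge1$, whereas $|2\cos\pi\delta-1|<1$.
So (\ref{bhcond}) has no large solutions.

\medskip\noindent{\bf Result 5.} {\it The black holes (\ref{bh}) have a bounded
QNM spectrum for every $\ell$.}

\section{Conclusions}

Note first the limits of these statements. They concern the principal sheet.
When $\alpha_1>\pi/2$ the towers (\ref{towers}) still exist, but they lie beyond
the branch cut. Result 1 does not decide the case $\alpha_1=\pi/2$, $|c_1|=1$,
and it does not cover several singularities on one edge or singularities stronger
than those in (ii). The metrics of Results 4 and 5 were built for the purpose,
and we claim no energy conditions for them. Results 2 and 3 concern standard
solutions of the Einstein equations.

In this paper we have shown that a horizon is neither necessary nor sufficient
for asymptotically highly damped modes. The non-existence claimed in \cite{CSS}
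is correct for the negative mass Schwarzschild singularity, for the Wyman
solution with $\gamma<1/2$, and for the Reissner-Nordstr\"om solution with
$Q^2>2M^2$. It fails for the remaining naked singularities of these two families
(with $M>0$), and for every star with a Schwarzschild exterior. What decides the
matter is the position of the singularities of the potential in the complex
tortoise plane. This agrees with the observation of \cite{Kunstatter} that, for
black holes, the number $\ln3$ is fixed near the singularity. Result 4 shows that
the limiting real part and the spacing, even taken together with the mass, do not
imply that a horizon is present.

Let us finally return to the gravastars \cite{Rezzolla}. It was asked in
\cite{CSS} how the upper bound on their damping behaves as $R\to2M^+$. For
gravastars with a shell of finite thickness, Result 2 shows that there is no such
bound at any radius. For $R<R_*$ they also have a second family of modes. As
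$R\to2M^+$, its density grows like $|r_*(R)|/\pi$ and its direction $\alpha$
tends to zero. The family therefore turns towards the real axis, and does not
approach the vertical tower of the black hole.

\end{document}
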